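\documentclass{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\Io}{I_{\mathrm{out}}}
\newcommand{\Po}{P_{\mathrm{out}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hx}{\hat x}
\newcommand{\bq}{\bar q}

\title{Learning a sparse rule at every sparsity:\\ the replica formula with its optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study generalized linear models in which a signal of dimension $n$, with $k$ nonzero entries on average, is observed through $m$ samples. We prove that the mutual information per sample is within $O(k^{-1/2}+m^{-1/2})$ of its replica-symmetric prediction, uniformly in $n$, $m$ and $k$. For $k=n^{1-\lambda}$ and $m$ of order $k\ln(n/k)$ the error is thus $O(k^{-1/2})$ for every $\lambda\in(0,1)$, and we show that this rate is optimal. Luneau, Barbier and Macris had obtained a slower rate for $\lambda<1/9$. We also compute the limits of the mutual information, of the minimum mean-square error and of the generalization error whenever $1\ll k\ll n$, for priors with a finite second moment and designs that need not be Gaussian. This proves their conjecture on the generalization error.
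\end{abstract}

\section{Introduction}
How many examples are needed to learn a rule that depends on few of the available features? For Bayesian models with random data, statistical physics answers such questions with a scalar variational problem, the replica-symmetric formula. For generalized linear models this formula is a theorem when the dimension, the sparsity and the sample size are proportional \cite{BKMMZ,RP}.

Sublinear sparsity brings a new behavior. In linear regression with a binary signal, the error drops from its largest value to zero at one critical sample size \cite{GZ,RXZ}. The impossibility half of this \emph{all-or-nothing phenomenon} is proved in \cite{RXZ} for $k$ below $\sqrt n$ and a large signal-to-noise ratio.

Luneau, Barbier and Macris \cite{LBM} treated general activations. They take a fraction $\rho=\Theta(n^{-\lambda})$ of nonzero entries, $k=\rho n$, and $m=\gamma k|\ln\rho|$ samples. Their main theorem bounds the error of the replica formula by
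\begin{equation}\label{old}
C(\ln n)^{1/6}\,n^{-\frac1{12}+\frac{3\lambda}4},\qquad 0\le\lambda<\tfrac19 .
\end{equation}
For finitely supported priors they deduce formulas for the limiting mutual information and minimum mean-square error (MMSE), and they conjecture one for the generalization error.

Our results are the following.
\begin{itemize}[leftmargin=0.3in]
\item Under the same hypotheses on the model, the error is at most $C(k^{-1/2}+m^{-1/2})$ for all $n,m,\rho$ (Theorem~\ref{main}). This replaces \eqref{old} by $Cn^{-(1-\lambda)/2}$ on the whole range $0\le\lambda<1$.
\item This rate is attained for every $\lambda\in(0,1)$ (Theorem~\ref{sharp}).
\item Whenever $k\to\infty$ and $k/n\to0$, we find the limits of the mutual information, the MMSE and the generalization error (Theorems~\ref{limit} and~\ref{errors}). The prior may be continuous and unbounded, the activation discontinuous, and the design non-Gaussian.
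\end{itemize}

Other work covers all sparsity exponents in different settings. Truong \cite{Tru} gives a replica formula, as a limit statement, for the linear channel with a finitely supported prior and $m$ of order $n^{1-\lambda}$. Bounds on support recovery for general channels appear in \cite{AAS,SC}. Their device of splitting the support into a known and an unknown part underlies our proof of Theorem~\ref{limit}. Takeuchi analyzes message passing \cite{Tak1} and Gaussian denoising \cite{Tak2} at sublinear sparsity. We know of no earlier $n^{-1/2}$ bound for generalized linear models, even in the proportional regime.

The proof in \cite{LBM} uses adaptive interpolation \cite{BM}. We add samples one at a time, as in \cite{RP}, and regard the free entropy as an approximate solution of a Hamilton--Jacobi equation, following Mourrat \cite{Mou} and Chen and Xia \cite{CX}. The use of contact points to control overlaps comes from that approach; see \cite{CMX}. The main new ingredient is a variance bound for \emph{increments} of the free entropy. It removes a logarithmic loss similar to the one in vanishing viscosity limits \cite{CD}.

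Section~\ref{sec:results} states the results, Section~\ref{sec:aon} discusses their consequences, and Section~\ref{sec:overview} outlines the main proof. The complete proofs are in the appendices.

\section{Problem setting and main results}\label{sec:results}
\subsection{Generalized linear estimation of a sparse signal}
Let $n,m\ge1$, $\rho\in(0,1]$, $k=\rho n$ and $\alpha=m/n$. The signal $X^*\in\R^n$ has i.i.d.\ entries of law $P_{0,n}=\rho P_0+(1-\rho)\delta_0$, where $P_0$ is normalized to have second moment $1$. Put $x=X^*/\sqrt k$. We observe a matrix $\Phi$, independent of $X^*$, with rows $\Phi_1,\dots,\Phi_m$, and conditionally independent labels
\[
Y_\mu\sim\Po(\,\cdot\mid\Phi_\mu\cdot x),\qquad 1\le\mu\le m .
\]
The channel of \cite{LBM} maps an input $s$ to
\begin{equation}\label{channel}
Y=\varphi(s,A)+\sqrt\Delta\,Z ,
\end{equation}
where $A\sim P_A$ and $Z\sim\mathcal N(0,1)$ are independent. We write $I_n=I(X^*;Y\mid\Phi)$, and $|\cdot|$ for the Euclidean norm.

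\subsection{Mutual information at finite size}
Let $V,W,Z$ be independent standard Gaussians. The two scalar mutual informations are
\[
I_{P_{0,n}}(s)=I(X_1^*;\sqrt s\,X_1^*+Z),\qquad
\Io(q)=I(W;Y^{(q)}\mid V),
\]
where $Y^{(q)}\sim\Po(\,\cdot\mid\sqrt q\,V+\sqrt{1-q}\,W)$. The replica-symmetric prediction is
\[
\RS=\inf_{q\in[0,1]}\ \sup_{r\ge0}\Big\{\frac1\alpha I_{P_{0,n}}\Big(\frac\alpha\rho r\Big)+\Io(q)-\frac{r(1-q)}2\Big\}.
\]

\begin{theorem}[Replica formula at every sparsity and sample size]\label{main}
Consider the channel \eqref{channel} with $\Delta>0$, and assume:
\begin{enumerate}[label=(H\arabic*),noitemsep]
\item $P_0$ is supported in $[-S,S]$;
\item $\varphi$ is bounded and has two bounded continuous derivatives in its first argument;
\item the entries of $\Phi$ are i.i.d.\ $\mathcal N(0,1)$.
\end{enumerate}
There is a constant $C$, depending only on $S$ and on the channel, such that for all $n,m\ge1$ and $\rho\in(0,1]$,
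\[
\Big|\frac{I_n}m-\RS\Big|\le C\Big(\frac1{\sqrt k}+\frac1{\sqrt m}\Big).
\]
\end{theorem}

The constant in \eqref{old} is polynomial in the norms of $\varphi$ and its derivatives. Ours also depends on a lower bound for the curvature of $\Io$ (Lemma~\ref{lem:Psi}).

\begin{theorem}[Optimality of the rate]\label{sharp}
Fix $\lambda\in(0,1)$. Let $P_0$ be uniform on $\{-1,1\}$, $\Delta=1$, and $\varphi(s)=\cos(\omega s)$ with $\omega$ large enough in terms of $\lambda$. Take $\rho=n^{-\lambda}$ and $m=\lceil H(X^*)/\Io(0)\rceil$. Then there is $c>0$ such that, for large $n$,
\[
\RS-\frac{I_n}m\ge\frac c{\sqrt k}.
\]
\end{theorem}

Here $m/(k|\ln\rho|)\to1/\Io(0)$. So no bound that is locally uniform in $\gamma$, as \eqref{old} is, can decay faster than $k^{-1/2}$. We do not prove a matching lower bound for $\lambda=0$.

\subsection{The sublinear limit for general priors}
For the limit itself we drop (H1) and replace (H2) and (H3) by weaker conditions.
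\begin{enumerate}[label=(G\arabic*),noitemsep]
\item The kernel $s\mapsto\Po(\,\cdot\mid s)$, from $\R$ to $\R$, is weakly continuous at almost every $s$. For some probability measure $\nu$, the function $\cK(s)=\KL(\Po(\,\cdot\mid s)\,\|\,\nu)$ is almost everywhere continuous and at most $C(1+s^2)$.
\item The entries of $\Phi$ are i.i.d., with a fixed law of mean $0$ and variance $1$.
\end{enumerate}
Condition (G1) holds under (H2) with $\Delta>0$. Taking $\nu$ Cauchy, it also holds for $Y=\varphi(s)+\sqrt\Delta Z$ with $\Delta>0$ and $\varphi$ almost everywhere continuous of polynomial growth. Taking $\nu$ uniform on $\{-1,1\}$, it holds for the noiseless perceptron $Y=\mathrm{sign}(s)$.

The prior enters through the energy carried by its largest entries. For $X\sim P_0$ and $t\in[0,1]$, let
\[
\cQ(t)=\inf_{u\ge0}\big\{ut+\E(X^2-u)_+\big\}.
\]
This is the integral over $[0,t]$ of the nonincreasing quantile function of $X^2$. It is continuous and nondecreasing, with $\cQ(0)=0$ and $\cQ(1)=1$.

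\begin{theorem}[Limit of the mutual information]\label{limit}
Fix $P_0$ with second moment $1$, and assume (G1) and (G2). If $k\to\infty$, $\rho\to0$ and $m/(k|\ln\rho|)\to\gamma\in(0,\infty)$, then
\begin{equation}\label{min}
\lim\frac{I_n}m=\min_{0\le t\le1}\Big\{\Io(\cQ(t))+\frac t\gamma\Big\}.
\end{equation}
\end{theorem}

The right side is concave in $1/\gamma$, and each minimizer is a supergradient. The minimizer is therefore unique for all but countably many $\gamma$. Call the channel \emph{even} if $\Po(\,\cdot\mid s)=\Po(\,\cdot\mid -s)$ for almost every $s$. Let $(\Phi_{\rm new},Y_{\rm new})$ be a fresh sample.

\begin{theorem}[Overlap, MMSE and generalization error]\label{errors}
In the setting of Theorem~\ref{limit}, suppose that \eqref{min} has a unique minimizer $t^*$. Put $q^*=\cQ(t^*)$, and let $X'$ be drawn from the posterior.
\begin{enumerate}[label=(\roman*),noitemsep]
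\item $|X^*\cdot X'|/k\to q^*$ in probability.
\item If the channel is not even, then $k^{-1}\E\,|X^*-\E[X^*\mid Y,\Phi]|^2\to1-q^*$.
\item If $Y_1^2$ is uniformly integrable in $n$, then
\[
\E\big(Y_{\rm new}-\E[Y_{\rm new}\mid Y,\Phi,\Phi_{\rm new}]\big)^2\longrightarrow\E\,\Var\big(Y^{(q^*)}\mid V\big).
\]
\end{enumerate}
\end{theorem}

\section{The all-or-nothing phenomenon}\label{sec:aon}
\paragraph{MMSE}
The function $\Io$ is concave (see the remark after Lemma~\ref{lem:Psi}). For a finitely supported prior $\cQ$ is piecewise linear, so the minimum in \eqref{min} is reached at a breakpoint. This gives the formula of \cite[Theorem~2]{LBM} for all $1\ll k\ll n$.

If $|X|=1$ under $P_0$, then $\cQ(t)=t$, and $q^*$ jumps from $0$ to $1$ at $\gamma_c=1/\Io(0)$. Continuous priors can behave differently. For a Gaussian $P_0$ and a noisy linear channel, $\cQ'(1)=0$ forces $t^*<1$, so the limiting MMSE is positive at every $\gamma$.

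The parity condition in (ii) cannot be dropped. For $\varphi=\cos$ and $P_0$ uniform on $\{-1,1\}$, the posterior is symmetric and the MMSE equals $1$ for every $\gamma$. The statement of \cite[Theorem~3]{LBM} gives $0$ for $\gamma>\gamma_c$, so it needs to exclude this case. Parts (i) and (iii) hold for even channels too.

\paragraph{Optimal generalization error}
For the channel \eqref{channel}, put $U=\sqrt{q^*}\,V+\sqrt{1-q^*}\,W$. The limit in (iii) is then
\[
\Delta+\E\big(\varphi(U,A)-\E[\varphi(U,A)\mid V]\big)^2 .
\]
This is the formula conjectured in \cite[Section~3]{LBM}, where the first $\varphi$ is printed with argument $V$ and should be read with argument $U$. The integrability condition in (iii) holds whenever $|\varphi(s,a)|\le C(1+|s|)$.

\section{Overview of the proof of Theorem~\ref{main}}\label{sec:overview}
\paragraph{1. Interpolating problem}
Suppose first that $x$ lies on the unit sphere. Let $f_j(R)$ be the free entropy given $j$ samples and a Gaussian observation of $x$ at signal-to-noise ratio $R$. With $\Psi=\Io(0)-\Io$, one more sample gives
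\[
f_{j+1}-f_j\approx\Psi(2f_j').
\]
The replica formula is the Hopf formula for this equation. Lemma~\ref{lem:step} controls the error in terms of the posterior covariance.

\paragraph{2. Lower bound on the free entropy}
We average $f_{m-\tau}$ over a window of width about $\tau^{3/4}$ around a straight line. Convexity of $\Psi$ absorbs the errors, up to $O(\tau^{-1/2})$ per sample.

\paragraph{3. Upper bound on the free entropy}
We touch $f_{m-\tau}$ from above by a barrier. For a prior that is uniform on a permutation orbit, the variance of an increment of the free entropy is controlled by the increment of the mean overlap. At the contact point this makes the cost of overlap fluctuations $O((\sqrt m/\tau)^{1+\eta})$ with $\eta>0$. The total over $\tau$ is $O(\sqrt m)$.

\paragraph{4. Return to the product prior}
We condition on the empirical distribution of $X^*$. Its fluctuations produce the term $k^{-1/2}$.

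\appendix
\section{Properties of the output channel}\label{app:channel}
In Appendices~\ref{app:channel} and~\ref{app:main} we assume (H1)--(H3) and rescale $\varphi$ so that $\Delta=1$. The constants $C,c>0$ depend only on $S$ and on the channel.

Let $p(y\mid s)$ be the channel density, $p_0(y)=\E\,p(y\mid V)$, and $L(y\mid s)=p(y\mid s)/p_0(y)$. By (H2), one function $b(y)=Ce^{C|y|}\ge1$ bounds $L$, $1/L$, $|\partial_sL|$ and $|\partial_s^2L|$, uniformly in $s$. All powers of $b$ are integrable against $p_0$. Under $\E_0$, the variable $y$ has density $p_0$ and is independent of all Gaussian variables. Put
\[
J=\Io(0),\qquad \Psi=J-\Io,\qquad L_q(y,z)=\E\,L(y\mid z+\sqrt{1-q}\,W).
\]
The chain rule gives $\Psi(q)=I(V;Y^{(q)})=\E_0[L_q\ln L_q]$, with $L_q$ evaluated at $z=\sqrt qV$.

If $L$ does not depend on $s$, then $I_n=\RS=0$, so we exclude this case. Expand $L(y\mid s)=\sum_ic_i(y)h_i(s)$ in orthonormal Hermite polynomials. Then $c_0=1$ and $\E_0c_i=0$ for $i\ge1$. Let $i_0$ be the least $i\ge1$ with $c_i\not\equiv0$, and put $\ell=\max(i_0,2)$. We use the convention $0^0=1$.

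\begin{lemma}\label{lem:Psi}
The function $\Psi$ is $C^2$ and nondecreasing on $[0,1]$, and
\[
cq^{\ell-2}\le\Psi''(q)\le Cq^{\ell-2},\qquad
\E_V\big(\partial_z^2\ln L_q(y,\sqrt qV)\big)^2\le Cb(y)^8q^{\ell-2}.
\]
\end{lemma}
\begin{proof}
The function $L_q$ solves the backward heat equation. Let $z_q$ be a Brownian motion, and tilt its law by the martingale $L_q(y,z_q)$. By It\^o's formula, $\ln L_q$ then has drift $\frac12(\partial_z\ln L_q)^2$, and $\partial_z\ln L_q$ is a martingale with diffusion coefficient $\partial_z^2\ln L_q$. Hence, as in \cite{BKMMZ},
\begin{equation}\label{derivs}
\Psi'(q)=\tfrac12\E_0\big[L_q(\partial_z\ln L_q)^2\big],\qquad
\Psi''(q)=\tfrac12\E_0\big[L_q(\partial_z^2\ln L_q)^2\big].
\end{equation}
Both expressions are continuous on $[0,1]$. If $\Psi''(q)=0$ for some $q>0$, then $\ln L_q(y,\cdot)$ is affine and bounded, hence constant. Then $L$ does not depend on $s$, which we excluded. It remains to study $q\to0$.

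If $i_0=1$, the upper bounds are clear, and $2\Psi''(0)=\E_0(\sqrt2c_2-c_1^2)^2\ge(\E_0c_1^2)^2>0$. If $i_0\ge2$, then for $a=1,2$,
\[
\partial_z^aL_q(y,\sqrt qV)=\sum_{i\ge\ell}c_i\sqrt{i!/(i-a)!}\;q^{(i-a)/2}h_{i-a}(V),
\]
so $\E_V(\partial_z^aL_q)^2\le b^2q^{\ell-a}$. In $\partial_z^2\ln L_q=\partial_z^2L_q/L_q-(\partial_zL_q/L_q)^2$, the last term has second moment at most $b^8q^{\ell-1}$. This proves the upper bounds. Since $L_q\to1$ as $q\to0$, dominated convergence gives $q^{2-\ell}\Psi''(q)\to\frac12\ell(\ell-1)\E_0c_\ell^2>0$.
\end{proof}

\noindent\emph{Remark.} For any channel, \eqref{derivs} holds on $[0,1)$ after $Y$ is quantized to finitely many values and mixed with a little uniform noise. Thus $\Psi$ is a supremum of convex functions. Under (G1) it is continuous (Appendix~\ref{app:limit}), hence convex on $[0,1]$.

\medskip
Let $\pi$ be a probability measure on the unit sphere of $\R^n$, and write $\langle\cdot\rangle$ for averages over independent samples from $\pi$. Let $\hx$ be its mean, $q=|\hx|^2$, and $\Sigma$ its covariance matrix. The Frobenius norm satisfies $\|\Sigma\|\le1$. For a standard Gaussian vector $g$, put
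\[
\Lambda_\pi(y,g)=\langle L(y\mid g\cdot x)\rangle,\qquad \cF(\pi)=\E_0[\Lambda_\pi\ln\Lambda_\pi].
\]

\begin{lemma}[The effect of one sample]\label{lem:step}
$|\cF(\pi)-\Psi(q)|\le C\big(q^{\ell/2}\|\Sigma\|+\|\Sigma\|^2\big)$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Lambda_\pi$ and $\bar\Lambda=L_q(y,g\cdot\hx)$. Then $\cF(\pi)=\E_0[\Lambda\ln\bar\Lambda]+\E_0[\Lambda\ln(\Lambda/\bar\Lambda)]$.

\emph{First term.} It vanishes if $q=0$. Otherwise it equals $\langle u(x\cdot\hx/\sqrt q)\rangle$, where
\[
u(t)=\E_0\big[L(y\mid V_t)\ln L_q(y,\sqrt qV)\big]
\]
and $V_t$ is a standard Gaussian with correlation $t$ with $V$. We have $u(\sqrt q)=\Psi(q)$. Gaussian integration by parts and Lemma~\ref{lem:Psi} give
\[
|u''(t)|=q\,\big|\E_0[\partial_s^2L(y\mid V_t)\,\partial_z^2\ln L_q(y,\sqrt qV)]\big|\le Cq^{\ell/2}.
\]
The variable $x\cdot\hx/\sqrt q$ has mean $\sqrt q$ and variance at most $\|\Sigma\|$. So the first term is within $Cq^{\ell/2}\|\Sigma\|$ of $\Psi(q)$.

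\emph{Second term.} It is a relative entropy, so it lies between $0$ and $\E_0[b(\Lambda-\bar\Lambda)^2]$. The Hermite expansion gives
\[
\E_g(\Lambda-\bar\Lambda)^2=\sum_{i\ge2}c_i^2a_i,\qquad
a_i=\big|\langle x^{\otimes i}\rangle-\hx^{\otimes i}\big|^2=\langle(x_1\cdot x_2)^i\rangle-2\langle(x\cdot\hx)^i\rangle+q^i .
\]
Both $x_1\cdot x_2$ and $x\cdot\hx$ lie in $[-1,1]$, have mean $q$, and have variance at most $3\|\Sigma\|$. Taylor's formula gives $a_i\le Ci(i-1)\|\Sigma\|$. Since $\sum_ii(i-1)c_i^2\le b^2$, this settles the case $q\ge1/4$.

For $q<1/4$, put $\xi=x-\hx$ and $x^t=\hx+t\xi$, so that $|x^t|\le(1+t)/2$ for $t\in[0,1]$. The first derivative of $t\mapsto\langle(x^t)^{\otimes i}\rangle$ vanishes at $0$. The second has norm at most
\[
i(i-1)\big\langle(\xi_1\cdot\xi_2)^2(x_1^t\cdot x_2^t)^{i-2}\big\rangle^{1/2}\le i(i-1)\Big(\frac{1+t}2\Big)^{i-2}\|\Sigma\| .
\]
Integrating against $(1-t)\,dt$ gives $\sqrt{a_i}\le4\|\Sigma\|$. The second term is then at most $C\|\Sigma\|^2$.
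\end{proof}

\section{Proof of Theorem~\ref{main}}\label{app:main}
For a bounded random vector $x$, let $\cI(x)$ be the mutual information of the model with normalized signal $x$. Let $\cG_R(x)=I(x;\sqrt R\,x+Z)$, where $Z$ is now a standard Gaussian vector. When $\E|x|^2=1$, put
\[
\psi_x(r)=\frac r2-\frac{\cG_{mr}(x)}m,\qquad
\cV(\psi)=\sup_{q\in[0,1]}\ \inf_{r\ge0}\Big\{\psi(r)-\frac{qr}2+\Psi(q)\Big\}.
\]
By the I-MMSE relation \cite{GSV}, $\psi_x$ is convex and $0\le\psi_x'\le1/2$. For the product prior, $\RS=J-\cV(\psi_x)\in[0,J]$.

Put $\Psi^*(r)=\max_{q\in[0,1]}\{qr/2-\Psi(q)\}$ and $r_1=2\Psi'(1)$. Then
\begin{equation}\label{dual}
\cV(\psi_x)=\max_{0\le r\le r_1}\{\psi_x(r)-\Psi^*(r)\}.
\end{equation}
For ``$\le$'', given $q$, take $r=2\Psi'(q)$. For ``$\ge$'', given $r$, take $q=2\psi_x'(r)$.

\begin{proposition}\label{sphere}
If $|x|=1$ almost surely, then $\cI(x)\le m(J-\cV(\psi_x))+C\sqrt m$. If moreover $x$ is uniform on the coordinate permutations of one vector, then $\cI(x)\ge m(J-\cV(\psi_x))-C\sqrt m$.
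\end{proposition}

\subsection{Interpolating estimation problem}
Let $x\sim\pi$ lie on the unit sphere, and let $B$ be a Brownian motion in $\R^n$. We observe $j$ samples and $Rx+B_R$. Define
\[
F_j(R)=\ln\int\pi(dx')\prod_{\mu\le j}L(Y_\mu\mid\Phi_\mu\cdot x')\;e^{x'\cdot(Rx+B_R)-R/2},\qquad f_j=\E F_j .
\]
From now on $\hx,q,\Sigma$ and $\langle\cdot\rangle$ refer to the posterior $\pi_{j,R}$, and $\bq_j(R)=\E q$. Directly from the definitions,
\begin{equation}\label{basic}
\cI(x)=mJ-f_m(0),\qquad f_0(mr)=m\psi_x(r),\qquad f_{j+1}(R)-f_j(R)=\E\cF(\pi_{j,R}).
\end{equation}
The last quantity is nondecreasing in $j$, because $\cF$ is convex and the posteriors form a martingale.

In the variable $R$ we have the usual filtering, or stochastic localization \cite{Eld}, equations. With $\tilde B$ the innovation Brownian motion and $u$ a bounded function,
\begin{equation}\label{ito}
dF_j=\hx\cdot d\tilde B+\tfrac12q\,dR,\qquad d\langle u\rangle=\langle u(x')(x'-\hx)\rangle\cdot d\tilde B .
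\end{equation}
In particular $\hx$ is a martingale, $q$ is a submartingale, and
\begin{equation}\label{fprime}
f_j'=\tfrac12\bq_j,\qquad \bq_j'=\E\|\Sigma\|^2,\qquad \E|\hx_{R'}-\hx_R|^2=\bq_j(R')-\bq_j(R)\quad(R\le R').
\end{equation}

\subsection{Lower bound on the free entropy}
We prove the first part of Proposition~\ref{sphere}. Fix $q_0\in[0,1]$, and put
\[
\kappa=q_0^{\ell-2},\qquad v=2\Psi'(q_0),\qquad g_j(R)=f_j(R)-\tfrac12q_0R-j\Psi(q_0).
\]
Each $g_j$ is convex, and $|g_j'|\le1/2$. By Lemma~\ref{lem:Psi},
\[
\beta(q):=\Psi(q)-\Psi(q_0)-\tfrac v2(q-q_0)\ge c(q+q_0)^{\ell-2}(q-q_0)^2 .
\]
Hence $\beta\ge c\kappa(q-q_0)^2$ and $q^{\ell/2}\le C(\sqrt\kappa+\sqrt\beta)$. The error in Lemma~\ref{lem:step} is therefore at most $\beta/2+C\|\Sigma\|^2+C\sqrt\kappa\|\Sigma\|$. By \eqref{basic}, \eqref{fprime} and Jensen's inequality,
\begin{equation}\label{super}
g_{j+1}\ge g_j+vg_j'+c\kappa(g_j')^2-Cg_j''-C\sqrt{\kappa g_j''}.
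\end{equation}

Let $\zeta$ have density $30z^2(1-z)^2$ on $[0,1]$, which has finite Fisher information. Set
\[
s_\tau=\sqrt m+\sqrt\kappa\,\tau^{3/4},\qquad U_\tau=\tau v+s_\tau\zeta .
\]
Fix $1\le\tau\le m$. Write $j=m-\tau$, $U=U_{\tau-1}$, $s=s_{\tau-1}$ and $a^2=\E g_j'(U)^2$. Then $s\ge\max(\sqrt m,\sqrt\kappa\,\tau^{3/4})$. Integration by parts gives $\E g_j''(U)\le Ca/s$.

The step $w=U_\tau-U$ lies in $[v,v+\sqrt\kappa\,\tau^{-1/4}]$, so $0\le w\le C_1$ for a constant $C_1$. By convexity,
\[
g_j(U+w)-g_j(U)\le wg_j'(U)+C_1\big(g_j'(U+C_1)-g_j'(U)\big).
\]
The last term has mean at most $C/s$, since $U$ has density at most $C/s$ and $g_j'$ is bounded and monotone. Average \eqref{super} over $U$ and put $z=\sqrt\kappa\,a$. We obtain
\[
\E g_{j+1}(U_{\tau-1})-\E g_j(U_\tau)\ge cz^2-\tau^{-1/4}z-C\tau^{-3/8}\sqrt z-\frac C{\sqrt m}\ge-\frac C{\sqrt\tau}.
\]
Sum over $\tau$. Since $0\le U_0\le\sqrt m$, this gives $g_m(0)\ge\inf g_0-C\sqrt m$. Optimizing over $q_0$ yields $f_m(0)\ge m\cV(\psi_x)-C\sqrt m$.

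\subsection{Concentration of the increments of the free entropy}
In this subsection and the next, $\pi$ is uniform on a permutation orbit. Write $F_j(R,Z)$ for $F_j(R)$ with $B_R$ replaced by $\sqrt RZ$.

\begin{lemma}\label{lem:var}
For $0\le R<R'$, both $F_j(R')-F_j(R)$ and $F_j(R',Z)-F_j(R,Z)$ have variance at most
\[
C(j+1+R)\big(\bq_j(R')-\bq_j(R)\big)+2(R'-R).
\]
\end{lemma}
\begin{proof}
Put $G_j=F_j(R')-F_j(R)$ and $d=\bq_j(R')-\bq_j(R)$. By symmetry, the conditional laws given $x$ of the scalar quantities below do not depend on $x$. We may therefore fix $x$ when applying variance inequalities. We use the Gaussian Poincar\'e and Efron--Stein inequalities \cite[Chapter~3]{BLM}.

\emph{The Gaussian noise.} Apply the Poincar\'e inequality to $B_R$ and $B_{R'}-B_R$. With \eqref{fprime}, it gives
\[
\E\Var(G_j\mid\text{samples})\le R\,\E|\hx_{R'}-\hx_R|^2+(R'-R)=Rd+(R'-R).
\]

\emph{One more sample.} We claim that $\E(G_{j+1}-G_j)^2\le Cd$. Let $\Lambda_R=\Lambda_{\pi_{j,R}}$. Then $G_{j+1}-G_j=\ln\Lambda_{R'}-\ln\Lambda_R$, evaluated at the new sample. Since $1/b\le L\le b$,
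\[
\E(G_{j+1}-G_j)^2\le\E\,\E_0\big[b^3(\Lambda_{R'}-\Lambda_R)^2\big].
\]
By \eqref{ito}, $\Lambda_R$ is a martingale. Its quadratic variation, averaged over $g$, grows at rate
\[
\langle K(x_1\cdot x_2)\,\xi_1\cdot\xi_2\rangle,\qquad\text{where } K(t)=\sum_ic_i^2t^i\text{ and }\xi_a=x_a-\hx .
\]
On $[-1,1]$ we have $|K'|,|K''|\le b^2$. Extend $K$ to $[-3,3]$ with these bounds multiplied by a constant. Put $e_a=\hx\cdot\xi_a$, so that $x_1\cdot x_2=q+e_1+e_2+\xi_1\cdot\xi_2$. Then
\[
\big|K(x_1\cdot x_2)-K(q+e_1)-K(q+e_2)+K(q)\big|\le Cb^2\big(|\xi_1\cdot\xi_2|+|e_1e_2|\big).
\]
Functions of a single replica are orthogonal to $\xi_1\cdot\xi_2$. Also $\langle(\xi_1\cdot\xi_2)^2\rangle=\|\Sigma\|^2$ and $\langle e_1^2e_2^2\rangle\le\|\Sigma\|^2$. The rate is thus at most $Cb^2\|\Sigma\|^2$, and \eqref{fprime} proves the claim.

\emph{All samples.} Apply the Efron--Stein inequality, deleting one sample at a time. It gives $\Var(\E[G_{j+1}\mid\text{samples}])\le C(j+1)d$. By the claim, the same bound holds with $G_j$ in place of $G_{j+1}$. Hence $\Var\,G_j\le C(j+1+R)d+(R'-R)$.

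\emph{The second increment.} Center $F_j(R,Z)$ and $F_j(R',Z)$, and let $u_i,u_i'$ be their Hermite components of degree $i$ in $Z$. The normalized noises in $G_j$ have correlation $\theta=\sqrt{R/R'}\in[0,1]$. Therefore
\[
\Var\,G_j=\sum_i\E\big[u_i^2+u_i'^2-2\theta^iu_iu_i'\big]\ge\frac12\sum_i\E(u_i-u_i')^2 ,
\]
as one sees by considering the sign of $\E u_iu_i'$. The last sum is the variance of $F_j(R',Z)-F_j(R,Z)$.
\end{proof}

\subsection{Upper bound on the free entropy}
We prove the second part of Proposition~\ref{sphere}. Extend $\Psi$ to a $C^2$ function on $[0,\infty)$, with constant second derivative on $[1,\infty)$. For $1\le\tau\le m$, define
\[
\Theta_\tau(u)=\tau\Psi(u)+\sqrt\tau\,u^2,\qquad
\chi_\tau(R)=\max_{u\ge0}\Big\{\frac{uR}2-\Theta_\tau(u)\Big\},\qquad
M_\tau=\max_{R\ge0}\big\{f_{m-\tau}(R)-\chi_\tau(R)\big\}.
\]
The function $\chi_\tau$ vanishes on $[0,2\Theta_\tau'(0)]$. Beyond that interval, $2\chi_\tau'$ is the inverse function of $2\Theta_\tau'$.

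\paragraph{The contact point}
Fix $\tau$ and put $j=m-\tau$. Since $f_j$ is nondecreasing, $M_\tau$ is attained at some $R\ge2\Theta_\tau'(0)$. Write $\bq=\bq_j(R)$. The first and second order conditions give
\begin{equation}\label{contact}
R=2\Theta_\tau'(\bq)\le Cm,\qquad
\E\|\Sigma\|^2\le\frac1{2\Theta_\tau''(\bq)}\le\frac C{\tau\bq^{\,\ell-2}+\sqrt\tau}.
\end{equation}
These also hold at the left endpoint, where maximality forces $\bq=0$.

The function $h(s)=f_j(R+s)-f_j(R)-s\bq/2$ is convex and nonnegative. By maximality it is at most the same expression for $\chi_\tau$. For $\delta$ of either sign with $R+2\delta\ge0$, we have $|\delta h'(\delta)|\le h(2\delta)$. It follows that
\begin{equation}\label{incr}
|\bq_j(R+\delta)-\bq|\le2\,|2\chi_\tau'(R+2\delta)-\bq| .
\end{equation}
By Lemma~\ref{lem:Psi}, there is $c_0>0$ with
\begin{equation}\label{c0}
\Psi'(a+u)-\Psi'(a)\ge c_0u(a+u)^{\ell-2}\qquad(0\le a\le a+u\le2).
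\end{equation}

\begin{lemma}[Overlap fluctuations at the contact point]\label{lem:Gamma}
Let $\varepsilon=\sqrt m/\tau$ and $\eta=1/(6\ell+3)$. Then
\[
\Gamma:=\E\big[(q+\bq)^{\ell-2}(q-\bq)^2\big]\le C\min(1,\varepsilon^{1+\eta}).
\]
\end{lemma}
\begin{proof}
The bound $\Gamma\le C$ is clear, and $\Gamma=0$ if $\bq=0$. Assume $\bq>0$. Split $\Gamma=\Gamma_++\Gamma_-$ according to the sign of $q-\bq$. Below, $\E_R$ denotes expectation given the observations at $(j,R)$.

\emph{Upper deviations.} For $u\in(0,1]$, put $w=(\bq+u)^{\ell-2}$ and $\delta=c_0\tau uw$. By \eqref{c0}, $R+2\delta\le2\Theta_\tau'(\bq+u)$. So \eqref{incr} gives $\bq_j(R+\delta)\le\bq+2u$.

Let $G=F_j(R+\delta)-F_j(R)$. Then $2\E G/\delta\le\bq+2u$, and $\Var\,G\le Cmu$ by Lemma~\ref{lem:var}. Since $q$ is a submartingale, \eqref{ito} gives $q\le2\E_RG/\delta$. By Chebyshev's inequality,
\begin{equation}\label{tail}
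\PP(q-\bq>3u)\le C\min\Big(1,\frac{\varepsilon^2}{u^3w^2}\Big).
\end{equation}
Use $\min(1,z)\le z^{(1+\eta)/2}$ and $w\ge u^{\ell-2}$. This yields
\[
\Gamma_+\le C\int_0^1uw\,\PP(q-\bq>3u)\,du\le C\varepsilon^{1+\eta}\int_0^1u^{-\frac12-\eta(\ell-\frac12)}\,du\le C\varepsilon^{1+\eta}.
\]

\emph{Lower deviations, first bound.} Integrating \eqref{tail} with $w\ge\bq^{\,\ell-2}$ gives $\E(q-\bq)_+\le C(\varepsilon^2\bq^{\,4-2\ell})^{1/3}$. We have $(\bq-q)_+\le\bq$ and $\E(\bq-q)_+=\E(q-\bq)_+$. Hence
\begin{equation}\label{first}
\Gamma_-\le C\bq^{\,\ell-1}\,\E(q-\bq)_+\le C\varepsilon^{2/3}\bq^{\,(\ell+1)/3}.
\end{equation}

\emph{Lower deviations, second bound.} For $u\in(0,\bq]$, put $\delta=c_0\tau u\bq^{\,\ell-2}$. By \eqref{c0}, $R-2\delta\ge2\Theta_\tau'(\bq-u)\ge0$. So \eqref{incr} gives $\bq_j(R-\delta)\ge\bq-2u$. The case $u=\bq$ shows that $R\ge2c_0\tau\bq^{\,\ell-1}$, whence $\delta/R\le u/\bq$.

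Let $Z=B_R/\sqrt R$ and $G=F_j(R,Z)-F_j(R-\delta,Z)$. Then $2\E G/\delta\ge\bq-2u$, and $\Var\,G\le Cmu$ by Lemma~\ref{lem:var}. Put $d=\sqrt R-\sqrt{R-\delta}\le\delta/\sqrt R$. Jensen's inequality under $\pi_{j,R}$ gives
\[
G\le\delta\big(x\cdot\hx-\tfrac12\big)+d\,\hx\cdot Z .
\]
Let $N=\E_R[x\cdot Z]$, so that $\E N^2\le1$. Since $\sqrt Rx+Z$ is observed,
\[
\E_R[x\cdot\hx]=q,\qquad \E_R[\hx\cdot Z]=N+\sqrt R\,(1-q).
\]
Using $d\sqrt R=(\delta+d^2)/2$, we get $\E_RG\le\delta q/2+d^2/2+d|N|$. Therefore
\[
\bq-q\le2u+\frac\delta R+\frac2\delta\,|\E_RG-\E G|+\frac{2|N|}{\sqrt R}.
\]
Now $1/R\le1/\delta\le Cmu/\delta^2$. Writing $u=\theta\bq$ with $\theta\in(0,1]$, we obtain
\[
\E(\bq-q)_+^2\le C\Big(\theta^2+\frac{\varepsilon^2}{\theta\,\bq^{\,2\ell-3}}\Big).
\]
Choose $\theta^3=\varepsilon^2\bq^{\,3-2\ell}$. Then $\E(\bq-q)_+^2\le C\theta^2$, and this is trivially true as well if $\theta>1$. Hence
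\begin{equation}\label{second}
\Gamma_-\le C\bq^{\,\ell-2}\theta^2=C\varepsilon^{4/3}\bq^{\,-\ell/3}.
\end{equation}
Take the geometric mean of \eqref{first} and \eqref{second}, with weights $\ell/(2\ell+1)$ and $(\ell+1)/(2\ell+1)$. The powers of $\bq$ cancel, and $\Gamma_-\le C\varepsilon^{1+\eta}$.
\end{proof}

\paragraph{Summing over the samples}
Let $\tau<m$. Lemma~\ref{lem:Psi} gives $\E\Psi(q)\le\Psi(\bq)+C\Gamma$, and we also have $\E q^\ell\le C(\bq^{\,\ell}+\Gamma)$. By Cauchy--Schwarz and \eqref{contact}, the mean of the error in Lemma~\ref{lem:step} is at most $C(\Gamma+\tau^{-1/2})$. By the monotonicity noted after \eqref{basic},
\[
f_j(R)-f_{j-1}(R)\le\E\cF(\pi_{j,R})\le\Psi(\bq)+C(\Gamma+\tau^{-1/2}).
\]
For the barrier, use $\Theta_{\tau+1}\ge\Theta_\tau+\Psi$ and $\Theta_\tau''\ge2\sqrt\tau$:
\[
\chi_{\tau+1}(R)\le\max_{u\ge0}\big\{\chi_\tau(R)-\sqrt\tau(u-\bq)^2-\Psi(\bq)-\Psi'(\bq)(u-\bq)\big\}\le\chi_\tau(R)-\Psi(\bq)+\frac C{\sqrt\tau}.
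\]
Together with Lemma~\ref{lem:Gamma}, these two bounds give
\[
M_\tau\le M_{\tau+1}+C\tau^{-1/2}+C\min\big(1,(\sqrt m/\tau)^{1+\eta}\big).
\]
Summing over $\tau$ gives $M_1\le M_m+C\sqrt m$. At one end, $f_m(0)\le f_{m-1}(0)+C\le M_1+C$. At the other end, let $R$ be the contact point for $\tau=m$. It minimizes $f_0(R')-\bq R'/2$ over $R'\ge0$, so
\[
M_m=f_0(R)-\tfrac12\bq R+m\Psi(\bq)+\sqrt m\,\bq^{\,2}\le m\cV(\psi_x)+\sqrt m .
\]
By \eqref{basic}, this completes the proof of Proposition~\ref{sphere}.

\subsection{From the sphere to the product prior}
\begin{lemma}\label{lem:stab}
For jointly distributed bounded random vectors $x,\tilde x$,
\begin{align*}
|\cI(x)-\cI(\tilde x)|&\le Cm\,\E|x-\tilde x|,\\
|\cG_R(x)-\cG_R(\tilde x)|&\le R\min\Big\{\|x-\tilde x\|_{L^2}\|x+\tilde x\|_{L^2},\ \ \E\|x-\tilde x\|_1\cdot\operatorname{ess\,sup}\|x+\tilde x\|_\infty\Big\}.
\end{align*}
\end{lemma}
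\begin{proof}
Replace $x$ by $\tilde x$ in one sample at a time. Given the other samples and $\Phi_\mu$, the information carried by $Y_\mu$ is $\E_y[\langle L\ln L\rangle-\langle L\rangle\ln\langle L\rangle]$, where $y\sim p_0$ and the brackets denote the posterior of $(x,\tilde x)$. By the bounds on $L$ and $\partial_sL$, the replacement changes it by at most $C\langle|\Phi_\mu\cdot(x-\tilde x)|\rangle$. This has mean at most $C\E|x-\tilde x|$.

For the second bound, observe $x$ and $\tilde x$ with independent noises, at signal-to-noise ratios $tR$ and $(1-t)R$. By the I-MMSE relation, the derivative in $t$ of the mutual information is $R/2$ times the difference of the two MMSEs. That difference is $\E[(x-\tilde x)\cdot(w-\langle w\rangle)]$ with $w=x+\tilde x$. Apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Upper bound.} Let $x=X^*/\sqrt k$ and $\tilde x=x/|x|$, with $\tilde x$ a fixed unit vector if $x=0$. Then
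\[
\|x-\tilde x\|_{L^2}\le\big\||x|^2-1\big\|_{L^2}\le S/\sqrt k .
\]
Apply Proposition~\ref{sphere} to $\tilde x$, and then Lemma~\ref{lem:stab} and \eqref{dual}. This gives $I_n\le m\RS+C(\sqrt m+m/\sqrt k)$.

\emph{Lower bound.} For $X\in[-S,S]^n$, put
\[
N_X(u)=\#\{i:X_i>u\},\qquad d(X)=\frac Sk\int_{-S}^S|N_X(u)-\E N_{X^*}(u)|\,du .
\]
Since $\Var\,N_{X^*}(u)\le k$ for every $u$, we have $\E d(X^*)\le2S^2/\sqrt k$. Integration by parts gives $\big||X|^2/k-1\big|\le2d(X)$.

Fix $X$ and put $d=d(X)+\E d(X^*)$. Let $x^X$ be uniform on the permutations of $X/\sqrt k$. We claim that
\begin{equation}\label{orbit}
\cI(x^X)\ge m\RS-C(\sqrt m+md).
\end{equation}
If $d>1/4$, this follows from $\RS\le J$. Otherwise $\tilde x=x^X/|x^X|$ is uniform on an orbit in the unit sphere, and $|\tilde x-x^X|\le2d$.

Couple $x^X$ with $x$ by arranging the entries of $X$ in the same order as those of $X^*$, with ties broken uniformly at random. Two vectors arranged in the same order are at $\ell^1$ distance $\int|N_X-N_{X^*}|\,du$. Thus $\E\|x^X-x\|_1\le d\sqrt k/S$, while $\|x^X+x\|_\infty\le2S/\sqrt k$. Lemma~\ref{lem:stab} now gives
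\[
|\cG_R(\tilde x)-\cG_R(x)|\le CRd,\qquad |\cI(\tilde x)-\cI(x^X)|\le Cmd .
\]
So Proposition~\ref{sphere} and \eqref{dual} prove \eqref{orbit}.

Finally, the orbit of $X^*$ is a function of $X^*$, so conditioning on it can only decrease $I_n$. Given its orbit, $X^*$ is uniform on it. Averaging \eqref{orbit} gives $I_n\ge m\RS-C(\sqrt m+m/\sqrt k)$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}
Write $m=\gamma_nk|\ln\rho|$. Since $H(X^*)\sim k|\ln\rho|$ and $J\le\frac12\ln2$, we have $\gamma_n\to1/J>1$. By \eqref{derivs}, $\Psi'(0)=0$ and $\Psi'(1)=\frac12\omega^2\E\sin^2(\omega V)$. We take $\omega$ so large that $\lambda\Psi'(1)\ge16$; one more condition on $\omega$ appears below. Constants may now depend on $\lambda$ and $\omega$.

\paragraph{The prediction satisfies $\RS\ge J-C/m$}
We have $\RS=\inf_q\sup_r\{J-\Psi(q)+qr/2-\psi_x(r)\}$. With $s=\gamma_nr|\ln\rho|$,
\[
\psi_x(r)=\frac{\mathsf D(s)}{\gamma_n\rho|\ln\rho|},\qquad
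\mathsf D(s)=\E\ln\Big(1-\rho+\rho e^{-s/2}\cosh(sX_1^*+\sqrt sZ)\Big).
\]
Here $\mathsf D(s)$ is the relative entropy of $\sqrt sX_1^*+Z$ with respect to $Z$. We choose $r$ in three ranges of $q$.

\emph{Small $q$.} We have $\Psi(q)\le C_0q^2$ for some $C_0>0$. The $\chi^2$ bound $\mathsf D(s)\le\rho^2(\cosh s-1)$ gives $\psi_x(r)=o(1)r^2$, uniformly for $r\le1/(2\gamma_n)$. Taking $r=4C_0q$ gives a value at least $J$ on a fixed interval $[0,q_a]$.

\emph{Large $q$.} Take $r=\Psi'(1)$. On a fixed interval $[q_b,1]$ we have $J-\Psi(q)\ge r(1-q)/2$, so the value is at least $nI_{P_{0,n}}(s)/m$. Nearest-neighbor decoding of $X_1^*$ fails with probability at most $2e^{-s/8}$. By Fano's inequality,
\[
nI_{P_{0,n}}(s)\ge H(X^*)-Cne^{-s/16}\ge mJ-C .
\]

\emph{Intermediate $q$.} Take $r=2/\gamma_n$, so that $s=2|\ln\rho|$. By Jensen's inequality, the event $X_1^*=0$ contributes at most $0$ to $\mathsf D(s)$. Its complement contributes at most $\rho(\ln2+\sqrt s)$. So $\psi_x(r)\to0$, and the value is $J+(qJ-\Psi(q))-o(1)$. Since $\Psi$ is strictly convex with $\Psi(0)=0$ and $\Psi(1)=J$, this exceeds $J$ on $[q_a,q_b]$ for large $n$.

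\paragraph{The mutual information satisfies $I_n\le mJ-cm/\sqrt k$}
Let $K$ be the number of nonzero entries of $X^*$. Put $\cK(s)=\KL(p(\cdot\mid s)\|p_0)$ and $\beta(\theta)=\E\cK(\sqrt\theta V)$, so that $\beta(1)=J$. Given $K$, the information is bounded both by the entropy of the signal and by the sum over samples. Thus
\[
I_n\le\ln(n+1)+\E\min(a_K,b_K),\qquad a_K=\ln\binom nK+K\ln2,\qquad b_K=m\beta(K/k).
\]

The function $\cK$ is even and $2\pi/\omega$-periodic, with values in $[0,2]$. Its Fourier series gives $\beta(\theta)=\sum_{i\ge0}\hat\cK_ie^{-i^2\omega^2\theta/2}$ with $|\hat\cK_i|\le4$. So $\sup_{\theta\ge1/2}|\beta'(\theta)|\to0$ as $\omega\to\infty$. Meanwhile $\omega V$ modulo $2\pi$ converges to the uniform law in total variation, so $J$ has a positive limit. We take $\omega$ so large that $|\beta'|\le J/3$ on $[1/2,\infty)$.

We have $\E a_K\le H(X^*)\le mJ$. Taylor's formula gives $\E b_K\le mJ+Cm/k$. For $k/2\le K\le3k/2$ and large $n$,
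\[
a_{K+1}-a_K=(1+o(1))|\ln\rho|,\qquad |b_{K+1}-b_K|\le\tfrac12|\ln\rho| .
\]
Since $(K-k)/\sqrt k$ is asymptotically standard Gaussian, $\E|a_K-b_K|\ge c\sqrt k|\ln\rho|$. Using $2\min(a,b)=a+b-|a-b|$, we conclude that
\[
I_n\le mJ+\ln(n+1)+Cm/k-c\sqrt k|\ln\rho| .
\]
The last term has order $m/\sqrt k$ and dominates the two before it. Together with $\RS\ge J-C/m$, this proves the theorem.\qed

\section{Proofs of Theorems~\ref{limit} and~\ref{errors}}\label{app:limit}
Write $D_\mu=(\Phi_\mu,Y_\mu)$ and $D=(D_\mu)_{\mu\le m}$, so that $I_n=I(X^*;D)$. We use standard properties of relative entropy \cite{PW}, notably its joint lower semicontinuity under weak convergence.

Since $k\to\infty$ and $P_0$ has a second moment, $|x|^2\to1$ in $L^1$ and $\|x\|_\infty\to0$ in probability. We use Lindeberg's theorem in the following form. Take finitely many random vectors, independent of a row of $\Phi$, whose sup norms vanish and whose Gram matrix converges in law. Their scalar products with that row converge to the corresponding mixture of Gaussians. By (G1), the convergence holds jointly with the channel output whenever the input is asymptotically standard Gaussian.

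The law of $(V,W,Y^{(q)})$ is weakly continuous in $q$, and
\begin{equation}\label{two}
\Io(q)=I(W;V,Y^{(q)})=\E\cK(V)-\KL\big(P_{V,Y^{(q)}}\,\|\,P_V\otimes\nu\big).
\end{equation}
The first expression is lower semicontinuous in $q$, and the second is upper semicontinuous. So $\Io$ is continuous.

\subsection{Upper bound}
Fix $t\in[0,1]$. Jointly with $X\sim P_0$, choose $\zeta\in\{0,1\}$ with $\E\zeta=t$ and $\E[\zeta X^2]=\cQ(t)$. Let $u(X)$ be a finitely valued approximation of $X$ in $L^2$. Independently for each $i$, set $U_i=\zeta_iu(X_i^*)$ if $X_i^*$ was drawn from $P_0$, and $U_i=0$ otherwise. Then $H(U)\le tk|\ln\rho|+O(k)$.

The samples are independent given $(X^*,U)$. With $V_n=\Phi_1\cdot U/\sqrt k$, this gives
\[
I_n\le H(U)+mI(X^*;Y_1\mid\Phi_1,U)\le H(U)+m\Big(\E\cK(\Phi_1\cdot x)-\KL(P_{V_n,Y_1}\|P_{V_n}\otimes\nu)\Big).
\]
The variables $(\Phi_1\cdot x)^2$ have mean $1$ and converge in law to $V^2$, so they are uniformly integrable. Hence $\E\cK(\Phi_1\cdot x)\to\E\cK(V)$.

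The pair $(\Phi_1\cdot x,V_n)$ is asymptotically Gaussian, with squared correlation $q_u=(\E[\zeta Xu(X)])^2/\E[\zeta u(X)^2]$, read as $0$ if the denominator vanishes. By \eqref{two},
\[
\limsup I_n/m\le t/\gamma+\Io(q_u).
\]
As the approximation improves, $q_u\to\cQ(t)$. This proves the upper bound in \eqref{min}.

\subsection{Lower bound}
Let $X'$ be a posterior sample and $x'=X'/\sqrt k$. The pair $(X',D)$ has the law of $(X^*,D)$, and $X'$ is independent of $X^*$ given $D$. The samples are i.i.d.\ given $X^*$. Therefore
\begin{equation}\label{chain}
I_n=I(X';X^*,D)\ge I(X';X^*)+m\,I(X';D_1\mid X^*).
\end{equation}
Let $A$ be the intersection of the supports of $X^*$ and $X'$. Put
\[
\theta_n=\big(|A|/k,\ |x_A'|^2,\ \lfloor X^*\cdot X'\rfloor/k\big).
\]
This sequence is tight. Pass to any subsequence along which $\theta_n$ converges in law, and call the limit $\theta=(t,q,Q)$. Then $t\le1$ and $Q^2\le q$. For every $u\ge0$,
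\[
|x_A'|^2\le u|A|/k+k^{-1}\sum_i(X_i'^2-u)_+ ,
\]
so $q\le\cQ(t)$ almost surely.

\paragraph{The first term of \eqref{chain}}
Fix $X^*$. If $X'$ were an independent draw from the prior, the mean of $\rho^{-|A|}$ would be at most $2^{\|X^*\|_0}$. The Donsker--Varadhan inequality therefore gives
\begin{equation}\label{DV}
I(X';X^*)\ge|\ln\rho|\,\E|A|-k\ln2 .
\end{equation}

\paragraph{The second term of \eqref{chain}}
Let $\PP_n$ be the law of $(\theta_n,\ \Phi_1\cdot x_A',\ \Phi_1\cdot x_{A^c}',\ Y_1)$. Let $\tilde\PP_n$ be its law when $D_1$ is replaced by a fresh sample generated from $X^*$. By data processing,
\[
I(X';D_1\mid X^*)\ge\KL(\PP_n\|\tilde\PP_n).
\]
We identify the limits of these two laws, as laws of a vector $(\theta,V',W',Y)$.

The support of $x'_{A^c}$ is disjoint from those of $x$ and $x'_A$. So $\tilde\PP_n$ converges to the following law $\tilde\PP$. Given $\theta$, the pair $(V',G)$ is centered Gaussian, with variances $q$ and $1$ and covariance $Q$. The output is $Y\sim\Po(\,\cdot\mid G)$. The variable $W'\sim\mathcal N(0,1-q)$ is independent of $(V',Y)$.

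For $\PP_n$, put $\Xi=(A,\lfloor X^*\cdot X'\rfloor)$. The set $A$ is a subset of the support of $X'$, and $\E|X^*\cdot X'|\le k$. Hence $H(\Xi\mid X')=O(k)$. The samples are i.i.d.\ given $X'$ and play symmetric roles, so
\[
I(\Xi;D_1\mid X')\le\frac{H(\Xi\mid X')}m\longrightarrow0 .
\]
By Pinsker's inequality, we may replace $D_1$ by a fresh sample generated from $X'$, at a vanishing cost in total variation for the law of $(X',\Xi,D_1)$. So $\PP_n$ converges to the following law $\PP$. Given $\theta$, the variables $V',W'$ are independent centered Gaussians with variances $q$ and $1-q$, and $Y\sim\Po(\,\cdot\mid V'+W')$.

By the chain rule, $\KL(\PP\|\tilde\PP)=\E[\Io(q)+d(\theta)]$. Here $d(\theta)\ge0$ is the relative entropy between the two conditional laws of $(V',Y)$. Combining this with \eqref{chain}, \eqref{DV} and lower semicontinuity gives, along the subsequence,
\begin{equation}\label{final}
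\liminf\frac{I_n}m\ge\E\Big[\frac t\gamma+\Io(q)+d(\theta)\Big].
\end{equation}
Since $q\le\cQ(t)$, we can write $q=\cQ(t')$ with $t'\le t$. The integrand is then at least the minimum in \eqref{min}. This proves Theorem~\ref{limit}.

\subsection{The overlap and the two errors}
Assume now that the minimizer $t^*$ is unique. By Theorem~\ref{limit}, the integrand in \eqref{final} equals the minimum almost surely. This forces $t=t'=t^*$, $q=q^*$ and $d(\theta)=0$.

If $q^*=0$, then $Q=0$. Suppose $q^*>0$. The channel is then not almost everywhere constant, since a constant channel has $t^*=0$. For a bounded function $u$, let $u_i$ be the Hermite coefficients of $s\mapsto\int u\,d\Po(\,\cdot\mid s)$. Given $\theta$, the mean of $u(Y)h_i(V'/\sqrt q)$ is $u_iq^{i/2}$ under $\PP$ and $u_i(Q/\sqrt q)^i$ under $\tilde\PP$. As $d(\theta)=0$,
\[
u_i\,(Q^i-q^i)=0\qquad\text{for all }u\text{ and }i .
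\]
Some $u_i$ with $i\ge1$ is nonzero, so $|Q|=q^*$. If the channel is not even, some $u_i$ with $i$ odd is nonzero, so $Q=q^*$. Since the subsequence was arbitrary, this proves (i).

The normalized MMSE equals $1-\E[x\cdot x']$. The variables $x\cdot x'$ are uniformly integrable, because $|x|^2$ converges in $L^1$. This proves (ii).

For (iii), draw $Y'_{\rm new}\sim\Po(\,\cdot\mid\Phi_{\rm new}\cdot x')$. Given $(D,\Phi_{\rm new})$, the labels $Y_{\rm new}$ and $Y'_{\rm new}$ are i.i.d. So the generalization error is $\frac12\E(Y_{\rm new}-Y'_{\rm new})^2$.

Along the subsequence, the two inputs are asymptotically standard Gaussians with correlation $Q=\pm q^*$. A negative sign can occur only for an even channel, and it then does not affect the law of the labels. Thus the two labels converge in law to two copies of $Y^{(q^*)}$ that are independent given $V$. By uniform integrability, the error converges to $\E\Var(Y^{(q^*)}\mid V)$.\qed

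\end{document}
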